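\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\tz}{\tilde z}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Classification of Finite-Dimensional Reductions of the 2D dispersionless Toda Hierarchy Constrained by Darcy's Law.}\\*[3ex]
{\bf Abstract}
\end{center}

\begin{quote}
The finite-dimensional reductions compatible with the string equation $\{z,\bar z\}=K(z,\bar z)$ are classified. This equation is Darcy's law for Laplacian growth in a medium of mobility $K$. In a homogeneous medium every reduction consists of maps with rational derivative, so the polynomial, rational and logarithmic solutions and their combinations are the only ones. For general $K$, a reduction either consists of concentric circles in a rotationally symmetric medium, or forces $K$ to be a quadratic polynomial in $X,Y$ or in $X^2+Y^2$ for some conformal coordinate $X+iY$. All these quadratic media are shown to have reductions of arbitrarily large dimension, and linearizing variables are found for them.
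\end{quote}

\section{Introduction.}

The question studied here is which families of interfaces, depending on finitely many parameters, are preserved by Laplacian growth. In terms of integrable systems, it asks for the finite-dimensional reductions of the 2D dispersionless Toda hierarchy (2dToda below) that are compatible with a string equation.

Consider a bubble surrounded by a viscous fluid which is withdrawn at infinity. Let
$$
z(w,x)=rw+u_0+u_1w^{-1}+\dots
$$
map $|w|>1$ conformally onto the fluid, $x$ being the physical time. The pressure is proportional to $\log|w|$, and Darcy's law prescribes the normal velocity $v_n=\frac12K\,\partial_n\log|w|$ of the interface. The positive function of position $K$ will be called the mobility. For the ordinary Hele-Shaw cell $K=1$, while a general $K$ describes a curved cell with metric $|dz|^2/K$. In terms of the map, the law reads
\begin{equation}\label{string}
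\{z,\bar z\}=K(z,\bar z),\qquad \{f,g\}:=Df\,\partial_xg-\partial_xf\,Dg,\qquad D:=w\,\partial_w ,
\end{equation}
on $|w|=1$. For $K=1$ this is the equation of Galin and Polubarinova-Kochina \cite{Ga,PK}, identified in \cite{MWZ} with the string equation of the 2dToda hierarchy.

For $K=1$, equation (\ref{string}) preserves the classes of polynomial, rational and logarithmic maps \cite{R,Gu,Ho,MD,VE}. Related families are known for special mobilities, such as those of conical and spherical cells \cite{VE,EE}; see also \cite{Gr} for $K=|z|^2$. On the other hand, lemniscates are not preserved \cite{KMPT}, and maps with general branch cuts lead to a nonlinear integral equation \cite{AMZ}. Harnad, Loutsenko and Yermolayeva \cite{HLY} showed that the three classical families are integrable reductions of the hierarchy. They raised the problem of finding all finite-dimensional reductions obeying Darcy's law in its various forms.

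We solve this problem, taking a reduction to be an ansatz with finitely many complex parameters (Section 2). In a homogeneous medium there is nothing beyond the classical list, even with multipole sources (Section 3). When $K$ is arbitrary, the existence of a single reduction other than concentric circles determines it up to finitely many constants and a conformal change of coordinate. The proof has two parts. We show first that the velocity of any reduction is rational in $w$ (Section 4). We then apply Liouville's theorem on the $w$-sphere to the differential invariants of $K$ (Section 5), a device borrowed from twistor theory \cite{Hi}. The resulting media include many of non-constant curvature, whose exact solutions, constructed in Section 6, appear to be new.

\section{String equation and its reductions.}

The 2dToda flows have the form $\partial_tz=\{H_t,z\}$, $\partial_t\bar z=\{H_t,\bar z\}$ \cite{TT}. On an analytic solution with $\{z,\bar z\}>0$, the bracket can be expressed as a function $K$ of $z,\bar z$, and the Jacobi identity shows that this function does not depend on the times $t$. Thus (\ref{string}) is the general string equation (cf. \cite{Z}). We assume throughout that $K$ is positive and real-analytic near the interfaces considered. In another conformal coordinate $F(z)$ the mobility becomes
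$$
K_F=K\,|F_z|^2 .
$$

Writing $\partial_xz=a\,Dz$, we put (\ref{string}) in the form
\begin{equation}\label{velocity}
2\,\re a=K/|Dz|^2\qquad{\rm on}\quad |w|=1 ,
\end{equation}
with $a$ holomorphic in $|w|\geq1$, including $\infty$. This fixes $a$ up to an imaginary constant, which corresponds to a rotation of $w$. We do not normalize $r$ to be positive.

\medskip
{\bf Definition.} Let $z(w;p)=r(p)w+u_0(p)+\dots$ be univalent near $|w|\geq1$ and depend holomorphically on a point $p$ of a complex manifold $\M$ of dimension $n$. Suppose that the spaces
$$
\T_p=\{\partial_\xi z/Dz:\ \xi\in T_p\M\}
$$
have dimension $n$. We call $\M$ a {\it reduction} if every $\T_p$ contains (i) the constant $1$, and (ii) the velocity $a$ defined by (\ref{velocity}).
\medskip

In other words, a class of interfaces is a reduction when the set of all their conformal maps is a finite-dimensional complex manifold and Darcy's law preserves the class. The families of \cite{HLY} are of this kind. Condition (i) says that the ansatz does not fix the phase of $w$. Some such condition is needed, since otherwise every single trajectory, complexified in $x$, would qualify. We do not assume invariance under any further Toda flow.

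\begin{theorem}\label{main}
Let $\M$ be a reduction of dimension $n$. If $n=1$, then locally in $\M$ its interfaces are circles $|F|={\rm const}$ in a conformal coordinate $F$ for which $K_F$ depends only on $|F|$.

If $n\geq2$, the following holds near every point of a dense open subset of $\M$. There is a locally injective meromorphic function $F$ near the interface, independent of $p$ and possibly multivalued along the interface, such that

{\rm (I)} $K_F=1$, or

{\rm (II)} $K_F$ is a real polynomial of degree at most two in ${\rm Re}\,F$ and ${\rm Im}\,F$, or

{\rm (III)} $K_F$ is a real polynomial of degree at most two in $|F|^2$.

\noindent
The maps $h(w)=F(z(w;p))$ satisfy $Dh=w^\alpha\varrho(w)$ in case {\rm (I)}, and
\begin{equation}\label{forms}
h=w^\alpha\varrho(w)\qquad{\it or}\qquad h=\log w+\varrho(w)
\end{equation}
in cases {\rm (II)} and {\rm (III)}. Here $\alpha$ is a constant and $\varrho$ is rational.

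Conversely, every polynomial of type {\rm (II)} or {\rm (III)} which is positive somewhere is the mobility of reductions of arbitrarily large dimension.
\end{theorem}

The proof occupies Sections 4--6. It is local in $p$, so we take $\M$ to be a small ball and replace it by smaller balls when convenient.

As in \cite{HLY}, we treat $z$ and $\bar z$ as independent. For $q$ in the conjugate manifold $\bar\M$ put $\tz(w;q)=\overline{z(1/\bar w;\bar q)}$, and let $\tilde\T_q$ be the corresponding space, which consists of functions holomorphic in $|w|\leq1$. By (i) there are local flows $p\mapsto p_s$ and $q\mapsto q_s$, with complex $s$, such that
$$
z(w;p_s)=z(e^sw;p),\qquad \tz(w;q_s)=\tz(e^sw;q).
$$
We call them rotations. Define, for $w$ near the unit circle,
$$
R(w;p,q)=-\frac{K(z,\tz)}{Dz\,D\tz},
$$
and let $R_\pm$ be the parts of its Laurent series with positive and negative powers. For $q=\bar p$, the function $R$ is the right side of (\ref{velocity}). So (ii) says that $R_-(p,\bar p)\in\T_p$. A holomorphic function vanishing on the diagonal $q=\bar p$ vanishes identically, and therefore
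\begin{equation}\label{split}
R_-(p,q)\in\T_p,\qquad R_+(p,q)\in\tilde\T_q\qquad\hbox{for all }p,q .
\end{equation}

Let $E=\partial_sR(p_s,q)|_{s=0}$. If $\partial_\xi z=a\,Dz$, logarithmic differentiation of $R$ gives
\begin{equation}\label{lie}
\partial_\xi R=aE-(Da)R .
\end{equation}

The case $n=1$ of the theorem is now immediate. Here $\M$ is an orbit of rotations and, by (\ref{split}), $R$ is independent of $w$. Taking for $F$ the inverse of one of the maps, we find that $K_F$ is constant on the circles $|F|=|e^s|$.

We shall also use a consequence of Kronecker's criterion, which characterizes rational functions of bounded degree by the vanishing of Hankel determinants. In a holomorphic family of functions, the rational members form a countable union of analytic subsets. If all members are rational then, by Baire's theorem, they are on some open set of parameters quotients of polynomials with holomorphic coefficients.

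\section{Reductions in a homogeneous medium.}

When $K=1$ a short argument is available, and it also covers the multipole forms of Darcy's law proposed in \cite{HLY}. These are
\begin{equation}\label{multi}
\{z,\bar z\}=\nu:=\nu_0+\nu_++\bar\nu_+,\qquad \nu_+=D\,(U(z))_+ ,
\end{equation}
where $\nu_0$ is a real constant, $U$ is a fixed polynomial and $\nu\not\equiv0$. The choice $\nu_0=0$, $U=z$ is the dipole at infinity. Reductions are defined as before, and (\ref{split}) holds with $\nu R$ in place of $R$, where $\bar\nu_+$ is replaced by a polynomial $\nu_-(1/w;q)$.

\begin{proposition}\label{homog}
In any reduction of (\ref{multi}), the derivative of every map is rational. Thus
$$
z=rw+u_0+\sum_{j,k}\frac{u_{jk}}{(w-w_j)^k}+\sum_jc_j\log\Big(1-\frac{w_j}{w}\Big),\qquad |w_j|<1,
$$
where the sums are finite.
\end{proposition}

{\it Proof}: Fix $p$ and $q=\bar p$, and expand $1/D\tz=\sum\psi_kw^k$ and $\nu_-/D\tz=\sum\chi_kw^k$. Rotating $q$ alone, with $\lambda=e^s$, we get
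$$
-\nu R(p,q_s)=\frac1{Dz}\sum_k\lambda^k\Pi_k(w),\qquad \Pi_k=w^k\big(\psi_k(\nu_0+\nu_+)+\chi_k\big).
$$
The negative part of this expression lies in $\T_p$ for $\lambda$ near $1$, hence on the whole circle $|\lambda|=1$ by analyticity. So $(\Pi_k/Dz)_-\in\T_p$ for each $k$.

If only finitely many $\psi_k$ are nonzero, then $D\tz$ is rational, and so is $Dz$. Otherwise there are infinitely many $\Pi_k$ with $\psi_k\neq0$, and these have distinct degrees. Since $\T_p$ has finite dimension, some nonzero combination $\Pi$ of them satisfies $(\Pi/Dz)_-=0$. Then $Dz$ is meromorphic inside the unit circle as well as outside, so it is rational. This completes the proof.

\section{Rationality of the velocity.}

For general $K$ the argument above is not available, since $K$ is known only near the interface and need not be a finite sum of products. We use instead the commutator
$$
\langle a,b\rangle=a\,Db-b\,Da
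$$
of the vector fields $aD$ and $bD$, together with the following fact, proved in the Appendix.

\begin{lemma}\label{rigid}
Let $\T$ be a finite-dimensional space of functions holomorphic at $w=\infty$. Only finitely many lines in $\T$ are spanned by an element $b\neq0$ such that $\langle e,b\rangle=b$ for some $e\in\T$. Each such $b$ vanishes at $\infty$.
\end{lemma}

\begin{proposition}\label{rational}
For any reduction in any medium, $R(w;p,q)$ is a rational function of $w$ for all $p$ and $q$.
\end{proposition}

{\it Proof}: Let $\mathbb F$ be the field of functions meromorphic near $|w|=1$, and $\mathbb F_-$ the subfield of those which continue meromorphically to $|w|\geq1$, including $\infty$. Write $[f]$ for the class of $f$ in the $\mathbb F_-$-vector space $\mathbb F/\mathbb F_-$. A function holomorphic in $|w|\leq1$ has zero class exactly when it is rational. Since $[R]=[R_+]$, and conjugation exchanges $R_+$ and $R_-$, it suffices to prove that $[R]\equiv0$.

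Suppose not. Then, for all $q$ outside a meagre set, $[R(p,q)]\neq0$ for some $p$. Fix such a $q$. By (\ref{split}), the map $p\mapsto[R(p,q)]$ is holomorphic with values in the finite-dimensional complex space $[\tilde\T_q]$. Hence it is nonzero on a dense open set. Take $p$ in this set.

1. {\it A dimension count}. By (\ref{lie}), the differential of this map is
$$
L:\T_p\to[\tilde\T_q],\qquad L(a)=a[E]-(Da)[R].
$$
If $a_1,a_2$ lie in its kernel, then $\langle a_1,a_2\rangle[R]=0$, so $a_1$ and $a_2$ are proportional. The rank of $L$ is therefore at least $n-1$. But $[1]=0$, so $\dim[\tilde\T_q]\leq n-1$. It follows that $L$ is onto, that its kernel is a line $\mathbb Cb$, and that
\begin{equation}\label{none}
\tilde\T_q\ \hbox{contains no non-constant rational function.}
\end{equation}
From $L(b)=0$ we obtain
\begin{equation}\label{kernel}
[E]=\frac{Db}{b}[R],\qquad L(a)=\frac{\langle a,b\rangle}{b}[R].
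\end{equation}
Since $[R]$ is in the image of $L$, there is $e\in\T_p$ with $\langle e,b\rangle=b$. By Lemma \ref{rigid}, $b$ is not constant.

2. {\it Rotation of $p$}. Step 1 applies at $p_s$ for small $s$ and gives a kernel $\mathbb Cb_s$ depending continuously on $s$. The functions $b_s(e^{-s}w)$ belong to $\T_p$ and have the property in Lemma \ref{rigid}. They therefore span a fixed line, and we may take $b_s(w)=b(e^sw)$.

By (\ref{kernel}) and the surjectivity of $L$, we have $[\tilde\T_q]={\mathcal C}\cdot[R(p,q)]$ for a finite-dimensional complex subspace ${\mathcal C}\subset\mathbb F_-$. Write $[R(p_s,q)]=c_s[R(p,q)]$ with $c_s\in{\mathcal C}$. The first equation in (\ref{kernel}), taken at $p_s$, gives
$$
\partial_sc_s=\frac{Db}{b}(e^sw)\,c_s,\qquad c_0=1,
$$
so that $c_s=b(e^sw)/b(w)$. Thus all the functions $b(e^sw)$ lie in the finite-dimensional space $b\,{\mathcal C}$. This is possible only if the Laurent series of $b$ has finitely many terms.

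3. We have shown that $\T_p$ contains a non-constant rational function for all $p$ in a dense open set. By conjugation the same is true of $\tilde\T_{\bar p}$. This contradicts (\ref{none}), which holds for all $q$ outside a meagre set, and completes the proof.

\section{Classification of the media.}

From now on $n\geq2$.

\subsection{Vanishing of covariants.}

We first choose a holomorphic subbundle ${\mathcal S}\subset\T$ of rank at least two which consists of rational functions and contains $1$ and all the $R_-(p,q)$. If $R_-\not\equiv0$, we take the span of these functions, shrinking $\M$ so that its dimension is constant. If $R_-\equiv0$, then $R$, $E$ and $\partial_\xi R$ are independent of $w$. Then (\ref{lie}) shows that every $a\in\T_p$ satisfies $Da=c_1a+c_2$ with constant $c_1,c_2$. So $a$ is a Laurent polynomial, and we take ${\mathcal S}=\T$.

Shrinking $\M$ again, we have a frame of ${\mathcal S}$ of the form
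$$
a_i=N_i(w;p)/N_1(w;p),\qquad i=1,\dots,k,\quad k\geq2 .
$$
Here the $N_i$ are polynomials of degree at most $d$, holomorphic in $p$. Regarded as forms of degree $d\geq1$, they have no common zero on the sphere. Let $\xi_i$ be the vector field on $\M$ with $\partial_{\xi_i}z=a_iDz$, and let $b_j=\tilde N_j/\tilde N_1$ and $\tilde\xi_j$ be the conjugate objects. By (\ref{split}),
\begin{equation}\label{frame}
R=\sum_i\alpha_i(p,q)\,a_i+\sum_j\beta_j(p,q)\,b_j
\end{equation}
with holomorphic coefficients.

Under independent changes of the coordinates $z$ and $\tz$, the mobility transforms as $K\,\partial_z\otimes\partial_{\tz}$. Let $I[K]$ be a polynomial, with constant coefficients, in $K$ and its derivatives. We call it a {\it covariant of weight} $(\kappa,\tilde\kappa)$ if, for our $K$, the expression $I[K]\,dz^\kappa d\tz^{\tilde\kappa}$ is the same in all such coordinates.

\begin{lemma}\label{vanish}
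Every covariant whose weights are non-negative, and not both zero, vanishes identically.
\end{lemma}

{\it Proof}: Put $J=I[K](z,\tz)\,(Dz)^\kappa(D\tz)^{\tilde\kappa}$, a function of $w$ near the unit circle. Choose indices $i,j$, and move $p$ and $q$ along $\xi_i$ and $\tilde\xi_j$ for times $\epsilon$ and $\tilde\epsilon$. For each fixed $w$ with $a_ib_j\neq0$, these times are local coordinates in place of $z$ and $\tz$. In these coordinates the mobility is
$$
M=\frac{K}{\partial_\epsilon z\;\partial_{\tilde\epsilon}\tz}=-\frac{R}{a_ib_j}.
$$
By covariance,
\begin{equation}\label{J}
J=I[M]\,\Big(\frac{N_1}{N_i}\Big)^{\kappa}\Big(\frac{\tilde N_1}{\tilde N_j}\Big)^{\tilde\kappa},
\end{equation}
where the derivatives in $I[M]$ are taken along $\xi_i,\tilde\xi_j$ at fixed $w$. In particular $J$ is rational in $w$.

Given any point $w_0$ of the sphere, choose $i,j$ with $N_i(w_0;p)\neq0$ and $\tilde N_j(w_0;q)\neq0$. By (\ref{frame}), $M$ is a combination of the functions
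$$
\frac{N_l}{N_i}\,\frac{\tilde N_1}{\tilde N_j}\qquad{\rm and}\qquad \frac{N_1}{N_i}\,\frac{\tilde N_l}{\tilde N_j},
$$
so it is holomorphic in all its variables near $(w_0,p,q)$. The same is then true of $I[M]$. Hence $J$ has no poles on the sphere and is constant in $w$. By (\ref{J}) it vanishes at the zeros of $N_1$ if $\kappa>0$, and at those of $\tilde N_1$ if $\tilde\kappa>0$. Therefore $J=0$. As $w,p,q$ vary, the points $(z,\tz)$ fill an open set, and the lemma follows.

\subsection{Biquadratic form of the mobility.}

Let $V$ be the span of the local vector fields $K(z,\tz)\partial_z$ as $\tz$ varies. We call $\dim V$ the rank of $K$. Since $K$ is real, it is a non-degenerate Hermitian combination of elements of $V$ and their conjugates when the rank is finite.

\begin{proposition}\label{biquad}
The rank of $K$ is at most three. If it is one, then $K_F=1$ in a suitable coordinate $F$. Otherwise there is a locally injective meromorphic function $F$, whose branches differ by M\"obius transformations, such that
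$$
K_F=B(F,\bar F)=\sum_{i,j=0}^2c_{ij}F^i\bar F^j,\qquad c_{ij}=\bar c_{ji}.
$$
In this case $F$ is a quotient of two elements of the Lie algebra generated by $V$.
\end{proposition}

{\it Proof}: Consider the determinants
$$
\tau_l=\det\big(\partial_z^i\partial_{\tz}^jK\big)_{0\leq i,j<l}.
$$
By the Wronskian criterion, $\tau_l\equiv0$ if and only if the rank is less than $l$. The Wronskian of $l$ vector fields has weight $l(l-3)/2$. Hence $\tau_2,\tau_3,\tau_4$ are covariants of weights $(-1,-1)$, $(0,0)$, $(2,2)$. Applying Lemma \ref{vanish} to $\tau_4$, $\partial_z\tau_3$ and $\partial_{\tz}\tau_3$, we find that the rank is at most three and that $\tau_3$ is constant.

1. {\it Rank three}. Here $\tau_3\neq0$, and $V$ is the kernel of the operator
$$
\Lambda v={\rm Wr}\,(K,K_{\tz},K_{\tz\tz},v)=\tau_3v_{zzz}+A_1v_z+A_0v ,
$$
where the Wronskian is taken in $z$. The coefficient of $v_{zz}$ is $-\partial_z\tau_3=0$. The coefficients $A_0,A_1$ are differential polynomials in $K$, and they do not depend on $\tz$ because $V$ does not.

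The operator $\Lambda$ takes vector fields to quadratic differentials, independently of the coordinates, and so does its formal adjoint. Their sum is multiplication by $2A_0-\partial_zA_1$. This expression is thus a covariant of weight $(3,0)$; it is the classical cubic differential of a third order equation \cite{W}. By Lemma \ref{vanish} it vanishes, so that
$$
\Lambda=\tau_3\,(\partial_z^3+2T\partial_z+T_z),\qquad T=A_1/2\tau_3 .
$$
The kernel of this operator is spanned by $1/F_z$, $F/F_z$ and $F^2/F_z$, where $F$ is a function with Schwarzian derivative $T$. Thus $V$ is spanned by $\partial_F$, $F\partial_F$, $F^2\partial_F$, as required.

2. {\it Rank two}. Let $v_1,v_2$ be a basis of $V$ and $v_3$ their commutator. Then $\tau_2$ is a nonzero real multiple of $v_3\bar v_3$.

If $v_3\notin V$, the tensor $K+\tau_2$ has the same weight as $K$ and has rank three. Its covariants are covariants of $K$, so Lemma \ref{vanish} and step 1 apply to it. They show that $v_1,v_2,v_3$ span the same space as $\partial_F$, $F\partial_F$, $F^2\partial_F$.

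If $v_3\in V$, choose the basis so that $v_3=v_1$. Then $F=v_2/v_1$ satisfies $F_z=1/v_1$, that is, $v_1=\partial_F$ and $v_2=F\partial_F$. The field $v_1$ has no zeros. Indeed, $v_2$ would be nonzero at such a point because $K\neq0$, and then $F$ and $F_z$ would have poles of equal order.

3. {\it Rank one}. Here $K=|v|^2$ locally, and we take $F=\int dz/v$. This completes the proof.

\subsection{The conformal maps.}

\begin{proposition}\label{maps}
Let $h=F(z(w;p))$. If $K$ has rank one, then $Dh=w^\alpha\varrho(w)$ with $\varrho$ rational. Otherwise $h$ has one of the forms (\ref{forms}), after a M\"obius transformation of $F$ which does not depend on $p$.
\end{proposition}

{\it Proof}: Let $l$ be the rank and write $K=\sum_{i=1}^lv_i(z)\tilde v_i(\tz)$. Fix $p$ and $q=\bar p$, set $w=e^\zeta$, and put $y_i=v_i(z)/Dz$ and $\tilde y_i=-\tilde v_i(\tz)/D\tz$. Then
\begin{equation}\label{two}
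R(w;p_s,q_{\tilde s})=\sum_iy_i(\zeta+s)\,\tilde y_i(\zeta+\tilde s).
\end{equation}
By (\ref{frame}) the left side is rational in $w$, with poles at $0$ and $\infty$ of order at most $d$. The same holds for all its Taylor coefficients
$$
R_{jk}=\sum_iD^jy_i\;D^k\tilde y_i .
$$
The matrix $(R_{jk})_{j,k<l}$ is a product of two Wronskian matrices and so is invertible. By Cramer's rule, each $y=y_i$ satisfies
\begin{equation}\label{ode}
D^jy=\sum_{k<l}g_{jk}(w)\,D^ky,\qquad j\geq l,
\end{equation}
where the $g_{jk}$ are rational and their pole orders at $0$ and $\infty$ are bounded independently of $j$. For $j=l$ this is a linear differential equation with solutions $y_1,\dots,y_l$.

These solutions are meromorphic on the whole $\zeta$-plane. Indeed, by (\ref{two}) the function $\sum y_i(\zeta)\tilde y_i(\tilde\zeta)$ continues meromorphically to a neighbourhood of the whole diagonal in $\mathbb C^2$. The continuation still solves the equation in $\zeta$ and still has rank $l$. Near any point it therefore supplies $l$ independent meromorphic solutions.

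The singularities at $w=0$ and $w=\infty$ are regular. Indeed, by the bound on the $g_{jk}$, the derivatives $D^jy$ of the general solution generate a finitely generated module over the germs holomorphic at either point. This module is stable under $D$. In a basis of it the equation becomes a system $D{\bf y}=A(w){\bf y}$ with $A$ holomorphic at that point (cf. \cite{De}).

Decomposing the solutions under the monodromy $\zeta\mapsto\zeta+2\pi i$, we conclude that each $y_i$ is a finite sum of terms $w^\alpha(\log w)^k$ with rational coefficients. Let ${\mathcal N}$ be the ring of such sums. For rank one, $y_1$ is an eigenfunction of the monodromy and is proportional to $1/Dh$, which proves the assertion.

For higher rank, $h$ is a quotient of two elements of ${\mathcal N}$ by the last part of Proposition \ref{biquad}. Any single-valued quotient of this kind is rational. This follows by comparing coefficients, since the functions $w^\alpha(\log w)^k$, with $\alpha$ taken modulo integers, are independent over the single-valued meromorphic functions. Now choose $F$ so that its monodromy along the interface is $F\mapsto\lambda F$ or $F\mapsto F+2\pi i$. Then $w^{-\alpha}h$, with $e^{2\pi i\alpha}=\lambda$, or $h-\log w$, is single-valued. This completes the proof.

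\subsection{Normal forms.}

It remains to show that, when the rank exceeds one, the polynomial $B$ is of type (II) or (III). Since $K$ is single-valued, $B\,\partial_F\otimes\partial_{\bar F}$ is invariant under the monodromy of $F$.

If the monodromy is $F\mapsto F+2\pi i$, then $B$ is a polynomial in $F+\bar F$ of degree at most two, which is of type (II). If it is $F\mapsto\lambda F$, then $c_{ij}\neq0$ requires $\lambda^{i-1}\bar\lambda^{j-1}=1$. For $|\lambda|\neq1$ this leaves only $F^2$, $|F|^2$ and $\bar F^2$, giving type (II). For $|\lambda|=1$, $\lambda\neq\pm1$, it leaves only $1$, $|F|^2$ and $|F|^4$, giving type (III).

In the remaining cases $\lambda=\pm1$ we use the behaviour of $R$ at $w=0$. Now $h$ is rational in $w$, or is $w^{1/2}$ times a rational function. After shrinking $\M$, these maps form a holomorphic family with constant local degree at $w=0$. The value $h(\infty)$ does not depend on $p$, because $h\circ z^{-1}$ is the continuation of the fixed function $F$ into the fluid. By a M\"obius transformation (for $\lambda=-1$, by $F\mapsto1/F$ if necessary) we arrange that $h(\infty)=\infty$.

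Let $\tilde\sigma=1/\tilde h$, where $\tilde h$ is the map conjugate to $h$. Then $\tilde\sigma=\tilde c\,w^{\tilde\mu}+\dots$ at $w=0$, with $\tilde c\neq0$ and $\tilde\mu>0$. Let $\sigma$ be $h$ expressed in a M\"obius coordinate that is finite at $h(0)$, and let $B^*$ be the polynomial representing the mobility in these two coordinates. Then
\begin{equation}\label{sink}
B^*(\sigma,\tilde\sigma)=-R\;D\sigma\,D\tilde\sigma .
\end{equation}
The elements of $\tilde\T_q$ are holomorphic at $0$. So (\ref{frame}) gives $R=O(|a|)$ as $w\to0$, for an element $a=\partial_\xi\sigma/D\sigma$ of ${\mathcal S}_p$ with the highest pole order there. The right side of (\ref{sink}) is therefore $O(|\partial_\xi\sigma|\,|D\tilde\sigma|)$, which tends to zero. Hence $B^*(\sigma(0;p),0)=0$ for all $p$.

1. {\it Suppose that $h(0)$ varies with $p$}. Then $B^*(\cdot\,,0)\equiv0$, which means that $B$ contains no $\bar F^2$. By symmetry it contains no $F^2$ either. So $B$ is a combination of $1$, $F$, $\bar F$ and $|F|^2$, and is of type (II).

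2. {\it Suppose that $h(0)$ is fixed}. We may assume that it equals $\infty$ or $0$, and take $\sigma=1/h$ or $\sigma=h$ respectively. Then $\sigma=c(p)w^\mu+\dots$ with $c\neq0$ and fixed $\mu>0$. All the quotients $\partial_\xi\sigma/D\sigma$ are bounded at $0$, so $R$ is bounded, and (\ref{sink}) gives $B^*(\sigma,\tilde\sigma)=O(w^{\mu+\tilde\mu})$.

Rotating $p$ alone multiplies $c$ by $e^{\mu s}$ and leaves $\tilde c$ unchanged. Thus distinct monomials of $B^*$ with the same order in $w$ cannot cancel for all $s$. Consequently every monomial $\sigma^i\tilde\sigma^j$ present in $B^*$ has $i\mu+j\tilde\mu\geq\mu+\tilde\mu$. This excludes $1$, $\sigma$ and $\tilde\sigma$.

If $h(0)=\infty$, the excluded terms of $B$ are $F^2\bar F^2$, $F\bar F^2$ and $F^2\bar F$, and $B$ is of type (II). If $h(0)=0$, they are $\bar F^2$, $F\bar F^2$, $\bar F$ and hence also their conjugates, and $B$ is of type (III).

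This proves the direct part of Theorem \ref{main}.

\section{Reductions in quadratic media.}

\subsection{Consistency of the reductions.}

We now prove the converse part. For $m\geq2$ consider the following media and maps, where $z=X+iY$, the constants $c_i$ are real and $\alpha>0$:
$$
\begin{array}{lll}
{\rm (A)} & K=\hbox{a quadratic polynomial in }X,Y, & \displaystyle z=rw+u_0+\frac{u_1}{w}+\sum_{j=2}^{m-1}\frac{u_j}{w-w_j},\\[3ex]
{\rm (B)} & K=|z|^2\,(c_0|z|^{-2\alpha}+c_1+c_2|z|^{2\alpha}), & \displaystyle z=rw\prod_{j=1}^{m-1}\Big(\frac{w-v_j}{w-w_j}\Big)^{1/\alpha},\\[3ex]
{\rm (C)} & K=|z|^2\,(c_0+c_1\log|z|+c_2\log^2|z|), & \displaystyle z=rw\exp\sum_{j=1}^{m-1}\frac{u_j}{w-w_j}.
\end{array}
$$
The points $v_j,w_j$ are distinct and lie in the punctured unit disc, and $r$ and the $u_j$, $j\geq1$, are nonzero. We keep only those maps that are univalent near $|w|\geq1$ and whose interface lies in the region $K>0$. If this region is non-empty, there are such maps close to a circle.

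Case (A), and case (B) with $\alpha=1$, give all the polynomials of types (II) and (III). In the coordinates $F=z^\alpha$ and $F=\log z$, cases (B) and (C) show that both forms in (\ref{forms}) occur.

\begin{proposition}\label{exist}
Each of the families {\rm (A), (B), (C)} is a reduction of dimension $2m-1$.
\end{proposition}

{\it Proof}: Use the coordinate $H=z$ in case (A) and $H=\log z$ in cases (B) and (C), and write $B(H,\tilde H)$ for the mobility in this coordinate. In the three cases put
$$
\Delta=w\prod(w-w_j)^2,\qquad \Delta=\prod(w-v_j)(w-w_j),\qquad \Delta=\prod(w-w_j)^2 .
$$
Differentiating with respect to the $2m-1$ parameters, we see that the variations of $H$ are exactly the functions $N/\Delta$, with $N$ a polynomial of degree at most $2m-2$. Moreover $DH=\Pi/\Delta$, where $\Pi$ has degree exactly $2m-2$ and, by univalence, has all its zeros in $|w|<1$. Hence
$$
\T_p=\{N/\Pi:\ \deg N\leq2m-2\},
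$$
and this space contains $1$.

It remains to check that $\Pi R=-B\Delta/D\tilde H$ is holomorphic in the unit disc, for then $R_-\in\T_p$. The factor $1/D\tilde H$ is holomorphic there. In case (A), $B$ has at most double poles at the $w_j$ and at $0$, and $\Delta/D\tilde H$ has double zeros at all these points. In case (B), the function $e^{\alpha(H+\tilde H)}$ is rational, and in the disc it has only simple zeros at the $v_j$ and simple poles at the $w_j$. So $B$ has at most simple poles, at these points. In case (C), $H+\tilde H$ is rational and has only simple poles at the $w_j$ in the disc, so $B$ has at most double poles there. This completes the proof of the proposition and of Theorem \ref{main}.

\medskip
Remark: For $m=2$, case (A) says that an ellipse remains an ellipse in any medium with quadratic mobility. This can be checked directly. If ${\mathcal E}=0$ is the initial ellipse, the curves of the pencil ${\mathcal E}+sK=0$ move with normal speed $K/|\nabla({\mathcal E}+sK)|$. By Newton's theorem on homoeoids this is proportional to $K\,\partial_n\log|w|$.

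\subsection{Linearizing variables.}

The ellipses of this pencil all pass through the same four complex points of the conic $K=0$. A similar statement linearizes all the reductions above.

Take as phase space the quotient of $\M\times\bar\M$ by simultaneous rotations, which has dimension $4m-3$. A tangent vector with $\partial H=a\,DH$, $\partial\tilde H=b\,D\tilde H$ is determined by $a-b\in\T_p+\tilde\T_q$. The latter space consists of all rational functions whose poles are bounded by the $4m-4$ zeros of $\Pi$ and of its conjugate. The flow (\ref{string}) is given by $a-b=R$.

We assume the following transversality condition: $B(H(w),\tilde H(w))$ has $4m-4$ simple zeros $\omega_k\neq0,\infty$, at which $DH$ and $D\tilde H$ are finite and nonzero. The $\omega_k$ are then all the zeros of $R$. The points
$$
P_k=(H(\omega_k),\tilde H(\omega_k))
$$
are smooth points of the fixed curve $B=0$. Let $I_k$ be the position of $P_k$ on this curve, measured by the time along the vector field $(-\partial B/\partial\tilde H,\ \partial B/\partial H)$. Let $\pi Q$ be the area of the bubble in the metric $|dz|^2/K$, counted from a fixed contour and continued analytically to the phase space.

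\begin{proposition}\label{linear}
The functions $Q,I_1,\dots,I_{4m-4}$ are local coordinates on the phase space. In these coordinates the string equation reads
$$
\partial_xQ=1,\qquad\partial_xI_k=0 .
$$
The commuting vector fields $\partial/\partial I_k$ are the Lax flows $\partial z=\{{\mathcal H}_k,z\}$, $\partial\tz=\{{\mathcal H}_k,\tz\}$ with
$$
{\mathcal H}_k=\log(w-\omega_k)\quad{\it for}\ |\omega_k|>1,\qquad {\mathcal H}_k=\log(1-\omega_k/w)\quad{\it for}\ |\omega_k|<1 .
$$
\end{proposition}

{\it Proof}: Write a tangent vector as $a-b=\nu R$. Then $\nu$ ranges over the rational functions with at most simple poles at the $\omega_k$ and no others. The formula for the variation of area shows that $dQ$ is the mean of $\nu$ over the unit circle.

The point $P_k$ moves along $B=0$, so its velocity is $dI_k\,(-\partial B/\partial\tilde H,\ \partial B/\partial H)$. This velocity also equals $((a+\delta)DH,(b+\delta)D\tilde H)$ at $\omega_k$, where $\delta$ is the variation of $\log\omega_k$. Eliminating $\delta$ gives
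$$
(a-b)(\omega_k)=-\,dI_k\;\frac{DB}{DH\,D\tilde H}(\omega_k)=dI_k\;DR(\omega_k),
$$
where $DB$ is the derivative of $B(H(w),\tilde H(w))$. Thus $dI_k={\rm res}_{\omega_k}\,\nu\,dw/w$. A function $\nu$ of our kind is determined by its mean and these residues, so $Q$ and the $I_k$ are coordinates. The string equation corresponds to $\nu=1$, and $\partial/\partial I_k$ to $\nu=D{\mathcal H}_k$.

Finally, let $(a,b)$ belong to the $x$-flow. The Lax flow of ${\mathcal H}_k$ has the components $aD{\mathcal H}_k-\partial_x{\mathcal H}_k$ and $bD{\mathcal H}_k-\partial_x{\mathcal H}_k$. Since $P_k$ is stationary, $\partial_x\log\omega_k=-a(\omega_k)=-b(\omega_k)$, and the poles at $\omega_k$ cancel. The components therefore lie in $\T_p$ and $\tilde\T_q$, and their difference is $R\,D{\mathcal H}_k$. This completes the proof.

\medskip
Remark: These flows are of the logarithmic type used in \cite{HLY}, following Krichever \cite{Kr}. There the marked points are the branch points of the map. Here they are the complex points at which the mobility vanishes.

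\section{Conclusions.}

We have determined the media in which Laplacian growth has finite-dimensional reductions, and the form of the conformal maps in every such reduction. In the ordinary Hele-Shaw cell the known polynomial, rational and logarithmic maps, with their combinations, account for all of them. Beyond flat cells and concentric circles, exactly two families of media occur, with mobility quadratic in $X,Y$ or in $X^2+Y^2$.

We have not listed the invariant subfamilies of these reductions, such as those singled out by a discrete symmetry. Nor does the classification concern families whose parameters are only real, of which every trajectory is an example. It would be of interest to extend it to multipole sources in an inhomogeneous medium, and to multiply connected domains, where curves of higher genus replace the $w$-sphere.

\section{Appendix: Two-dimensional subalgebras.}

We prove Lemma \ref{rigid}. If $\langle e,b\rangle=b\neq0$, then $e$ and $b$ span a plane in $\T$ closed under the commutator. Such planes form a closed algebraic subset $Z$ of the Grassmannian of $\T$, defined by the condition $e\wedge b\wedge\langle e,b\rangle=0$.

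Take any plane in $Z$ and choose a basis with vanishing orders $i<j$ at $\infty$. The commutator of the basis elements has order exactly $i+j$ and lies in the plane, so $i=0$. Thus the commutators span a line, generated by a unique element of the form $b=w^{-j}+O(w^{-j-1})$. The plane contains an element $e$ with $\langle e,b\rangle=b$, unique modulo $b$, and comparison of leading terms gives $e(\infty)=-1/j$.

The line $\mathbb Cb$ and the class of $e$ modulo $b$ depend continuously on the plane, and $b(\infty)=0$. Hence $e(\infty)$ is continuous on $Z$, and $j$ is constant on each connected component. On such a component the normalized element $b$ is therefore a holomorphic function with values in the vector space $\T$. The component is compact, so this function is constant. Since $Z$ has finitely many components, the lemma follows.

\begin{thebibliography}{99}

\bibitem{AMZ} Ar. Abanov, M. Mineev-Weinstein, A. Zabrodin, Multi-cut solutions of Laplacian growth, Physica D 238 (2009); arXiv:0812.2622.

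\bibitem{De} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{EE} V. Entov, P. Etingof, Viscous flows with time-dependent free boundaries in a non-planar Hele-Shaw cell, European J. Appl. Math. 8 (1997).

\bibitem{Ga} L. Galin, Unsteady filtration with a free surface, Dokl. Akad. Nauk SSSR 47 (1945).

\bibitem{Gr} A. Graven, Analysis of log-weighted quadrature domains, arXiv:2604.10394.

\bibitem{Gu} B. Gustafsson, On a differential equation arising in a Hele Shaw flow moving boundary problem, Ark. Mat. 22 (1984).

\bibitem{HLY} J. Harnad, I. Loutsenko, O. Yermolayeva, Constrained reductions of 2D dispersionless Toda hierarchy, Hamiltonian structure and interface dynamics, J. Math. Phys. 46 (2005).

\bibitem{Hi} N. Hitchin, Complex manifolds and Einstein's equations, in Lecture Notes in Math. 970, Springer, 1982.

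\bibitem{Ho} S. Howison, Fingering in Hele-Shaw cells, J. Fluid Mech. 167 (1986).

\bibitem{KMPT} D. Khavinson, M. Mineev-Weinstein, M. Putinar, R. Teodorescu, Lemniscates do not survive Laplacian growth, Math. Res. Lett. 17 (2010).

\bibitem{Kr} I. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994).

\bibitem{MD} M. Mineev-Weinstein, S. Ponce Dawson, Class of nonsingular exact solutions for Laplacian pattern formation, Phys. Rev. E 50 (1994).

\bibitem{MWZ} M. Mineev-Weinstein, P. Wiegmann, A. Zabrodin, Integrable structure of interface dynamics, Phys. Rev. Lett. 84 (2000).

\bibitem{PK} P. Polubarinova-Kochina, On the motion of the oil contour, Dokl. Akad. Nauk SSSR 47 (1945).

\bibitem{R} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972).

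\bibitem{TT} K. Takasaki, T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995).

\bibitem{VE} A. Varchenko, P. Etingof, Why the Boundary of a Round Drop Becomes a Curve of Order Four, Amer. Math. Soc., 1992.

\bibitem{W} E. Wilczynski, Projective Differential Geometry of Curves and Ruled Surfaces, Teubner, 1906.

\bibitem{Z} A. Zabrodin, Dispersionless limit of Hirota equations in some problems of complex analysis, Theoret. and Math. Phys. 129 (2001).

\end{thebibliography}

\end{document}
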